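\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bO}{\bar\Omega}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\neps}{n_\eps}
\newcommand{\ceps}{c_\eps}
\newcommand{\ueps}{u_\eps}
\newcommand{\weps}{w_\eps}
\newcommand{\F}{{\cal F}_\kappa}
\begin{document}
\title{Global weak solvability of a three-dimensional\\ chemotaxis-Navier-Stokes system: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For the system
\[
 \left\{\begin{array}{rcl}
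 n_t+u\cdot\nabla n&=&\Delta n-\nabla\cdot(n\chi(c)\nabla c),\\
 c_t+u\cdot\nabla c&=&\Delta c-nf(c),\\
 u_t+(u\cdot\nabla)u&=&\Delta u+\nabla P+n\nabla\Phi,\qquad \nabla\cdot u=0,
 \end{array}\right.
 \qquad(\star)
\]
with no-flux and no-slip conditions in a smoothly bounded convex domain $\Omega\subset\R^3$, Winkler constructed global weak solutions which satisfy two energy inequalities and are limits of classical solutions to regularized problems. We give a short proof of this theorem in its full generality.

\noindent
The dissipation in the signal equation is obtained from a single integration by parts and the norm of a reflection matrix. The regularized problems are solved on arbitrary time intervals by one fixed point argument, without a local theory and without using the energy. One $L^{10/9}$ bound then yields both the time regularity and the convergence of all nonlinear terms.\\[5pt]
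{\bf Key words:} chemotaxis, Navier-Stokes, weak solution, energy inequality\\
{\bf AMS Classification:} 35Q92 (primary); 35A01, 35D30, 35Q30 (secondary)
\end{abstract}

\section{Introduction}

The subject of this note is the chemotaxis-Navier-Stokes system
\begin{equation}\label{sys}
 \left\{\begin{array}{rcll}
 n_t+u\cdot\nabla n&=&\Delta n-\nabla\cdot(n\chi(c)\nabla c),\qquad& x\in\Omega,\ t>0,\\[1mm]
 c_t+u\cdot\nabla c&=&\Delta c-nf(c),& x\in\Omega,\ t>0,\\[1mm]
 u_t+(u\cdot\nabla)u&=&\Delta u+\nabla P+n\nabla\Phi,& x\in\Omega,\ t>0,\\[1mm]
 \nabla\cdot u&=&0,& x\in\Omega,\ t>0,
 \end{array}\right.
\end{equation}
in a bounded convex domain $\Omega\subset\R^3$ with smooth boundary. It was proposed in \cite{tuval} for bacteria of density $n$ which consume oxygen, swim toward higher values of its concentration $c$, and by their weight drive a fluid with velocity $u$ and pressure $P$.

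{\bf Existence theory.}\quad
Early results concern solutions near constant states \cite{DLM}, the planar problem and the variant with a Stokes fluid \cite{W12}, and the case of proportional $\chi$ and $f$ \cite{CKL}. Global weak solutions of (\ref{sys}) for large data and a class of coefficients including $\chi\equiv1$, $f(c)=c$ were first constructed by Winkler \cite{W16}. Later work treats nonlinear diffusion \cite{ZL}, unbounded domains \cite{KLW,CY} and superlinear consumption \cite{BGP}. The recent preprints \cite{SWY1,SWY2} obtain global regularity when the fluid obeys the Stokes equations in $\R^3$ or is absent; they do not cover (\ref{sys}).

{\bf The energy method.}\quad
The construction in \cite{W16} rests on the functional
\begin{equation}\label{F}
 \F[n,c,u]:=\io n\ln n+\frac12\io\frac{\chi(c)}{f(c)}|\nabla c|^2+\kappa\io|u|^2,
\end{equation}
whose second term can be written as $\frac12\io|\nabla\Psi(c)|^2$, a form going back to \cite{DLM}. In \cite{W12,W16,JWZ} its dissipation is first expressed through the weighted Hessian of a further auxiliary function of $c$. A separate functional inequality extracts $\io c^{-3}|\nabla c|^4$ from this, and a pointwise comparison of Hessians then provides the second derivatives needed for compactness.

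Closest to our treatment are \cite{CG,BGP}, which deal with $\chi\equiv1$ and consumption $n^sc$. There the equation for $z=\sqrt{c+\alpha^2}$ is tested by $-\Delta z$, and a lower bound for $\io|\Delta z|^2+\io z^{-1}|\nabla z|^2\Delta z$ is used. In \cite{BGP} this is combined with a time discretization, solved by the Leray-Schauder theorem, to give weak solutions with a Navier-Stokes fluid for $n_0\in L^s(\Omega)$, $s>1$. That result does not contain the theorem of \cite{W16}.

{\bf Main result.}\quad
We supplement (\ref{sys}) with
\begin{equation}\label{ibc}
 \partial_\nu n=\partial_\nu c=0\ \mbox{ and }\ u=0\ \mbox{ on }\pO,
 \qquad (n,c,u)(\cdot,0)=(n_0,c_0,u_0).
\end{equation}
The hypotheses are those of \cite{W16}. The coefficients satisfy
\begin{equation}\label{coeff}
 0<\chi\in C^2([0,\infty)),\qquad 0\le f\in C^1([0,\infty)),\quad f(0)=0,\qquad \Phi\in W^{1,\infty}(\Omega)
\end{equation}
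and
\begin{equation}\label{struct}
 \Big(\frac f\chi\Big)'>0,\qquad\Big(\frac f\chi\Big)''\le0,\qquad(\chi f)''\ge0\qquad\mbox{on }[0,\infty),
\end{equation}
and the data satisfy
\begin{equation}\label{init}
 0\le n_0\in L\log L(\Omega),\ \ n_0\not\equiv0,\qquad
 0\le c_0\in L^\infty(\Omega),\ \ \sqrt{c_0}\in W^{1,2}(\Omega),\qquad u_0\in L^2_\sigma(\Omega).
\end{equation}
Here $L^2_\sigma(\Omega)$ is the closure in $L^2$ of the solenoidal test fields. Quotients such as $|\nabla n|^2/n$ are taken to be zero where the denominator vanishes.

\begin{theo}[Winkler \cite{W16}]\label{main}
Under the assumptions (\ref{coeff})--(\ref{init}), the problem (\ref{sys}), (\ref{ibc}) has a global weak solution in the sense of Definition \ref{weak} such that
\begin{equation}\label{reg}
\begin{array}{l}
 n\in L^\infty((0,\infty);L^1(\Omega))\cap L^{5/4}_{loc}([0,\infty);W^{1,5/4}(\Omega)),\quad
 n^{1/2}\in L^2_{loc}([0,\infty);W^{1,2}(\Omega)),\\[1mm]
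 c\in L^\infty(\Omega\times(0,\infty))\cap L^4_{loc}([0,\infty);W^{1,4}(\Omega)),\quad
 c^{1/4}\in L^4_{loc}([0,\infty);W^{1,4}(\Omega)),\\[1mm]
 u\in L^\infty_{loc}([0,\infty);L^2_\sigma(\Omega))\cap L^2_{loc}([0,\infty);W^{1,2}_0(\Omega)).
\end{array}
\end{equation}
It is the limit a.e.~in $\Omega\times(0,\infty)$ of a sequence of classical solutions to the regularized problems (\ref{syseps}). Furthermore, there are $\kappa>0$, $K>0$ and a null set $N\subset(0,\infty)$ such that
\begin{equation}\label{en1}
 \frac12\io|u(\cdot,t)|^2+\int_{t_0}^t\io|\nabla u|^2\le\frac12\io|u(\cdot,t_0)|^2+\int_{t_0}^t\io nu\cdot\nabla\Phi
\end{equation}
for all $t_0\in[0,\infty)\setminus N$ and all $t>t_0$, and such that
\begin{equation}\label{en2}
 \frac d{dt}\F[n,c,u]+\frac1K\io\Big\{\frac{|\nabla n|^2}n+\frac{|\nabla c|^4}{c^3}+|\nabla u|^2\Big\}\le K
 \qquad\mbox{in }{\cal D}'([0,\infty)).
\end{equation}
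\end{theo}

{\bf Remark.}\quad
As in \cite{W16}, (\ref{en2}) includes the initial energy. If $D(t)$ denotes the integral over $\Omega$ in (\ref{en2}), it means that for all nonnegative $\phi\in C_0^\infty([0,\infty))$,
\begin{equation}\label{en2w}
 -\int_0^\infty\F[n,c,u]\,\phi'+\frac1K\int_0^\infty D\phi\le\F[n_0,c_0,u_0]\,\phi(0)+K\int_0^\infty\phi.
\end{equation}

The functional and the regularization are part of this statement and are Winkler's, as is the idea of absorbing the transport term into the fluid dissipation. What we contribute is a simpler way through each of the three stages of the proof.
\begin{itemize}
\item {\em Approximation.} Plain $L^2$ estimates for $c$, $n$ and $u$, taken in this order, close for the regularized system. Hence one fixed point argument solves it on any time interval (Lemma \ref{global}). No local existence theorem, extensibility criterion or semigroup bootstrap is needed.
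\item {\em Energy.} The Hessian identity, the functional inequality and the comparison of Hessians are all replaced by Lemma \ref{key}. It covers every admissible $\chi$ and $f$, has explicit constants, and is proved by one integration by parts.
\item {\em Limit.} The data are smoothed so that their energy does not increase, and the bound for $\Delta\Psi(\ceps)$ makes $\nabla\Psi(\ceps)$ a Cauchy sequence. All nonlinear terms then converge pointwise, and Vitali's theorem treats them together.
\end{itemize}
We use no result on chemotaxis systems. Besides textbook inequalities, the tools quoted are the linear theory of the heat and Stokes equations, the identity (\ref{grisvard}), the Leray-Schauder theorem and the Aubin-Lions lemma.

Section \ref{s2} contains the solution concept and solves the regularized problems. The estimates which are uniform in the regularization are derived in Section \ref{s3}, and Section \ref{s4} completes the proof.

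\section{Preliminaries}\label{s2}

\subsection{The notion of solution}

We write $Q_T:=\Omega\times(0,T)$, $(v\otimes w)_{ij}:=v_iw_j$ and $(\nabla v)_{ij}:=\partial_jv_i$. Matrices carry the scalar product $B:B':=\sum_{i,j} B_{ij}B'_{ij}$ and the associated norm. The following is the concept of \cite{W16}.

\begin{defi}\label{weak}
Let $n,c\in L^1_{loc}([0,\infty);W^{1,1}(\Omega))$ be nonnegative, let $u\in L^1_{loc}([0,\infty);W_0^{1,1}(\Omega;\R^3))$ be solenoidal, and let $nf(c)$, $n\chi(c)\nabla c$, $nu$, $cu$ and $u\otimes u$ be integrable over $Q_T$ for each $T>0$. Then $(n,c,u)$ is a {\em global weak solution} of (\ref{sys}), (\ref{ibc}) if
\begin{align}
 -\int_0^\infty\!\!\io n\phi_t-\io n_0\phi(\cdot,0)&=\int_0^\infty\!\!\io\big(-\nabla n+n\chi(c)\nabla c+nu\big)\cdot\nabla\phi,\label{w1}\\
 -\int_0^\infty\!\!\io c\phi_t-\io c_0\phi(\cdot,0)&=\int_0^\infty\!\!\io(-\nabla c+cu)\cdot\nabla\phi-\int_0^\infty\!\!\io nf(c)\phi,\label{w2}\\
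 -\int_0^\infty\!\!\io u\cdot\psi_t-\io u_0\cdot\psi(\cdot,0)&=\int_0^\infty\!\!\io(-\nabla u+u\otimes u):\nabla\psi+\int_0^\infty\!\!\io n\nabla\Phi\cdot\psi\label{w3}
\end{align}
for all $\phi\in C_0^\infty(\bO\times[0,\infty))$ and all solenoidal $\psi\in C_0^\infty(\Omega\times[0,\infty);\R^3)$.
\end{defi}

\subsection{Regularized problems and their initial data}

Let
\[
 s_0:=\max\{1,\|c_0\|_{L^\infty(\Omega)}\},\qquad g:=\frac f\chi,\qquad\Psi(s):=\int_0^s\frac{d\sigma}{\sqrt{g(\sigma)}}\quad(s\ge0).
\]
Since $g$ is concave and $g(0)=0$,
\begin{equation}\label{g}
 0<g'(s_0)\le g'(s)\qquad\mbox{and}\qquad g'(s_0)s\le g(s)\le g'(0)s\qquad\mbox{for }s\in[0,s_0].
\end{equation}
Thus $\Psi$ is finite, and $\Psi^{-1}$ is Lipschitz on $[0,\Psi(s_0)]$. Also $\F[n_0,c_0,u_0]<\infty$, by (\ref{g}) and (\ref{init}). We record two more consequences of (\ref{struct}). First, $(\chi f)'\ge(\chi f)'(0)>0$. Second, $0\ge\chi^2g''\ge-2(\chi^2)'g'-(\chi^2)''g$, so that $g'$ is locally Lipschitz.

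Let $A$ be the Stokes operator in $L^2_\sigma(\Omega)$ (see \cite{sohr}), and for $\eps\in(0,1)$ put
\[
 Y_\eps:=(1+\eps A)^{-1},\qquad F_\eps(s):=\frac1\eps\ln(1+\eps s)\quad(s\ge0).
\]
Then $F_\eps'(s)=\frac1{1+\eps s}$ and $\frac s{1+\eps s}\le F_\eps(s)\le s$. The operator $Y_\eps$ is bounded from $L^2_\sigma(\Omega)$ into $D(A)\subset W^{2,2}(\Omega)\subset C^{1/2}(\bO)$, and by the spectral theorem
\begin{equation}\label{Y}
 \|Y_\eps v\|_{L^2(\Omega)}\le\|v\|_{L^2(\Omega)},\qquad
 \|Y_\eps v-v\|_{L^2(\Omega)}\le\sqrt\eps\,\|\nabla v\|_{L^2(\Omega)}\qquad\mbox{for }v\in D(A).
\end{equation}
The regularized problems of \cite{W16} are
\begin{equation}\label{syseps}
 \left\{\begin{array}{l}
 n_{\eps t}+\ueps\cdot\nabla\neps=\Delta\neps-\nabla\cdot\big(\neps F_\eps'(\neps)\chi(\ceps)\nabla\ceps\big),\\[1mm]
 c_{\eps t}+\ueps\cdot\nabla\ceps=\Delta\ceps-F_\eps(\neps)f(\ceps),\\[1mm]
 u_{\eps t}+(Y_\eps\ueps\cdot\nabla)\ueps=\Delta\ueps+\nabla P_\eps+\neps\nabla\Phi,\qquad\nabla\cdot\ueps=0,\\[1mm]
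 \partial_\nu\neps=\partial_\nu\ceps=0\mbox{ and }\ueps=0\mbox{ on }\pO,\qquad(\neps,\ceps,\ueps)(\cdot,0)=(n_{0\eps},c_{0\eps},u_{0\eps}).
 \end{array}\right.
\end{equation}
With the Neumann heat semigroup $(e^{t\Delta})_{t\ge0}$ we choose\footnote{The arXiv version of \cite{W16} asks for $\sqrt{c_{0\eps}}\in C_0^\infty(\Omega)$ converging to $\sqrt{c_0}$ in $W^{1,2}(\Omega)$. This is possible only if $\sqrt{c_0}$ has zero trace, so the smoothing has to be changed in any case. We have also corrected misprints there in the formula for $F_\eps$ and in the time intervals of (\ref{reg}).}
\[
 n_{0\eps}:=e^{\eps\Delta}n_0,\qquad c_{0\eps}:=\Psi^{-1}\Big(e^{\eps\Delta}\Psi(\max\{c_0,\eps\})\Big),\qquad u_{0\eps}:=e^{-\eps A}u_0 .
\]
These functions satisfy the boundary conditions. They belong to $C^{2+\theta}(\bO)$ for all $\theta\in(0,1)$, because $(\Psi^{-1})''=\frac12g'\circ\Psi^{-1}$ is Lipschitz on $[0,\Psi(s_0)]$. Moreover $n_{0\eps}>0$ and $\eps\le c_{0\eps}\le s_0$ in $\bO$, $\io n_{0\eps}=\io n_0$, and
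\begin{equation}\label{data1}
 (n_{0\eps},c_{0\eps},u_{0\eps})\to(n_0,c_0,u_0)\quad\mbox{in }L^1(\Omega)\times L^2(\Omega)\times L^2(\Omega)\quad\mbox{as }\eps\searrow0.
\end{equation}
By Jensen's inequality $e^{\eps\Delta}$ does not increase $\io n\ln n$. Neither $e^{\eps\Delta}$ nor truncation increases the Dirichlet integral, and $e^{-\eps A}$ is a contraction. Hence, for every $\kappa>0$,
\begin{equation}\label{data2}
 \F[n_{0\eps},c_{0\eps},u_{0\eps}]\le\F[n_0,c_0,u_0].
\end{equation}

\subsection{Global solvability of the regularized problems}

Let $W^{2,1}_p(Q_T)$ consist of all $z$ with $z,\nabla z,D^2z,z_t\in L^p(Q_T)$. Let $X$ be the space of all $z\in C^0(\bar Q_T)$ with $\nabla z\in C^0(\bar Q_T)$, normed by $\|z\|_X:=\sup|z|+\sup|\nabla z|$. We use the same symbols for vector fields. The linear theory we need concerns the two problems
\begin{align}
 &z_t-\Delta z=h,&&\partial_\nu z|_{\pO}=0,&&z(\cdot,0)=z_0,\tag{H}\\
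 &z_t-\Delta z-\nabla P=h,\quad\nabla\cdot z=0,&&z|_{\pO}=0,&&z(\cdot,0)=z_0.\tag{S}
\end{align}

\begin{lem}\label{linear}
Let $T>0$ and $\theta\in(0,1)$. Let $z_0\in C^{2+\theta}(\bO)$ satisfy the boundary condition, and be solenoidal in the case of {\rm(S)}.

{\rm(i)} For $p\in\{2,6\}$ and $h\in L^p(Q_T)$, each of {\rm(H)} and {\rm(S)} has a unique solution $z\in W^{2,1}_p(Q_T)$, and $\|z\|_{W^{2,1}_p(Q_T)}\le C(T)\big(\|h\|_{L^p(Q_T)}+\|z_0\|_{C^2(\bO)}\big)$.

{\rm(ii)} Let $h$ be H\"older continuous in $\bar Q_T$. For {\rm(H)}, $z_t$ and $D^2z$ are H\"older continuous in $\bar Q_T$. For {\rm(S)}, $z\in C^{2,1}(\bO\times(0,T])$, and one can choose $P\in C^{1,0}(\bO\times(0,T])$.

{\rm(iii)} $W^{2,1}_2(Q_T)\hookrightarrow L^6(Q_T)$. If $z\in W^{2,1}_6(Q_T)$, then $z$ and $\nabla z$ are H\"older continuous in $\bar Q_T$, and the embedding $W^{2,1}_6(Q_T)\hookrightarrow X$ is compact.
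\end{lem}
These facts are classical. See \cite[Ch.~IV, \S\S5, 9]{LSU} and \cite{DHP} for (H), \cite{sol77,GS,sol07} for (S), and \cite[Lemma II.3.3]{LSU} for (iii). For (S), part (ii) is the Schauder theory applied to $\zeta(t)z$ with a cut-off $\zeta$ vanishing near $t=0$, so no further compatibility condition arises.

By (iii) and Ehrling's lemma, $\|z\|_X\le\delta\|z\|_{W^{2,1}_6(Q_T)}+C_\delta\|z\|_{L^2(Q_T)}$ for each $\delta>0$. Inserting this into (i), we see that solutions $z\in W^{2,1}_6(Q_T)$ of (H) or (S) have the following property:
\begin{equation}\label{absorb}
 \begin{array}{l}
 \mbox{if }\ \|z_0\|_{C^2(\bO)}+\|z\|_{L^2(Q_T)}\le M\ \mbox{ and }\ \|h\|_{L^6(Q_T)}\le M(1+\|z\|_X),\\[1mm]
 \mbox{then }\ \|z\|_{W^{2,1}_6(Q_T)}\le C(M,T).
 \end{array}
\end{equation}
This observation will be applied to each of the three equations. Since $\Phi$ is merely Lipschitz, in a classical solution the sum $\nabla P_\eps+\neps\nabla\Phi$ is read as $\nabla(P_\eps+\neps\Phi)-\Phi\nabla\neps$. For $\Phi\in C^1(\Omega)$ this makes no difference.

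\begin{lem}\label{global}
For each $\eps\in(0,1)$, (\ref{syseps}) has a global classical solution with $\neps,\ceps\in C^{2,1}(\bO\times[0,\infty))$, $\ueps\in C^{2,1}(\bO\times(0,\infty))$, $P_\eps+\neps\Phi\in C^{1,0}(\bO\times(0,\infty))$ and $\ueps\in W^{2,1}_6(Q_T)$ for all $T>0$. It satisfies
\begin{equation}\label{basic}
 \neps>0\ \mbox{ and }\ 0<\ceps\le s_0\ \mbox{ in }\bO\times[0,\infty),\qquad\io\neps(\cdot,t)=\io n_0\ \mbox{ for all }t\ge0.
\end{equation}
\end{lem}
\proof
We omit the index $\eps$ on the unknowns, and put $G(s):=\frac s{1+\eps|s|}$ for $s\in\R$. Both $G$ and $G'$ are bounded and Lipschitz. Within this proof we redefine $\chi$ and $f$ outside $[0,s_0]$ so that $\chi\in C^2_0(\R)$, $f\in C^1_0(\R)$ and $sf(s)\ge0$ on $\R$. Once (\ref{basic}) is shown, this change is immaterial.

{\em Step 1: A compact map.} Fix $T>0$, and let $Z$ be the Banach space of triples $(\tilde n,\tilde c,\tilde u)$ with components in $X$ such that $\nabla\cdot\tilde u=0$ and $\tilde u|_{\pO}=0$. Define $S(\tilde n,\tilde c,\tilde u):=(n,c,u)$ by solving, in this order and with the side conditions of (\ref{syseps}),
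\begin{align*}
 c_t-\Delta c&=-\tilde u\cdot\nabla\tilde c-F_\eps(|\tilde n|)f(\tilde c),\\
 n_t-\Delta n&=-\tilde u\cdot\nabla\tilde n-\nabla\cdot\big(G(\tilde n)\chi(\tilde c)\nabla c\big),\\
 u_t-\Delta u-\nabla P&=\tilde n\nabla\Phi-(Y_\eps\tilde u\cdot\nabla)\tilde u,\qquad\nabla\cdot u=0.
\end{align*}
By Lemma \ref{linear} (i), each right-hand side in turn is a continuous map from $Z$ to $L^6(Q_T)$ which is bounded on bounded sets. By (i) and (iii), $S:Z\to Z$ is therefore continuous and compact.

{\em Step 2: Bounds.} Let $(n,c,u)=\lambda S(n,c,u)$ with $\lambda\in[0,1]$. Then $n,c,u\in W^{2,1}_6(Q_T)$, the initial data are $\lambda(n_{0\eps},c_{0\eps},u_{0\eps})$, and
\begin{align*}
 c_t-\Delta c&=h_1:=-\lambda u\cdot\nabla c-\lambda F_\eps(|n|)f(c),\\
 n_t-\Delta n&=h_2:=-\lambda u\cdot\nabla n-\nabla\cdot\big(G(n)\chi(c)\nabla c\big),\\
 u_t-\Delta u-\nabla P&=h_3:=\lambda n\nabla\Phi-\lambda(Y_\eps u\cdot\nabla)u.
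\end{align*}
The constants in this step may depend on $\eps$ and $T$, but not on $\lambda$ or $(n,c,u)$. Test the equations by $c$, $n$ and $u$, respectively. The transport terms vanish, $cf(c)\ge0$, and $G(n)\chi(c)$ is bounded. So Young's and Poincar\'e's inequalities give
\[
 \frac d{dt}\io c^2+2\io|\nabla c|^2\le0,\qquad
 \frac d{dt}\io n^2\le C\io|\nabla c|^2,\qquad
 \frac d{dt}\io|u|^2+\io|\nabla u|^2\le C\io n^2 .
\]
Integrating these one after the other bounds $c$, $n$ and $u$ in $L^\infty((0,T);L^2(\Omega))$, and $\nabla u$ in $L^2(Q_T)$. Thus $Y_\eps u$ is bounded in $L^\infty(Q_T)$ and $h_3$ in $L^2(Q_T)$. By Lemma \ref{linear} (i) and (iii), $u$ is bounded in $L^6(Q_T)$. So is $F_\eps(|n|)$, because $F_\eps(s)\le Cs^{1/3}$. With norms taken over $Q_T$, it follows that
\begin{align*}
 \|h_1\|_{L^6}&\le C(1+\|c\|_X),\\
 \|h_2\|_{L^6}&\le C(1+\|c\|_X)\|n\|_X+C\|c\|_X^2+C\|\Delta c\|_{L^6},\\
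 \|h_3\|_{L^6}&\le C(\|n\|_X+\|u\|_X).
\end{align*}
Now (\ref{absorb}) bounds first $c$, then $n$, and then $u$ in $W^{2,1}_6(Q_T)$, and hence in $X$.

{\em Step 3: Existence.} The Leray-Schauder theorem \cite[Theorem 11.3]{GT} states that a continuous compact self-map $S$ of a Banach space has a fixed point if the solutions of $z=\lambda Sz$, $\lambda\in[0,1]$, form a bounded set. So for each $T$ the set of fixed points is nonempty, and by Steps 1 and 2 it is compact. Fixed points restrict to fixed points on shorter intervals. From solutions for $T=1,2,\dots$ we can therefore extract a diagonal sequence converging to a triple $(n,c,u)$ on $\bO\times[0,\infty)$ which is a fixed point for every $T$.

{\em Step 4: Regularity and sign.} Now $\lambda=1$, and $n,c,u$, their gradients and $Y_\eps u$ are H\"older continuous in each $\bar Q_T$. Hence so is $h_1$, then $D^2c$ by Lemma \ref{linear} (ii), and then $h_2$. This gives the regularity of $c$ and $n$. With $P+n\Phi$ as pressure, $u$ solves (S) with the H\"older continuous force $-\Phi\nabla n-(Y_\eps u\cdot\nabla)u$, so (ii) applies to $u$ as well. Finally,
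\[
 c_t=\Delta c-u\cdot\nabla c-\beta c,\qquad n_t=\Delta n-\big(u+G'(n)\chi(c)\nabla c\big)\cdot\nabla n-\gamma n,
\]
where $\beta:=F_\eps(|n|)\int_0^1f'(\sigma c)\,d\sigma\ge0$ and $\gamma:=\frac{\nabla\cdot(\chi(c)\nabla c)}{1+\eps|n|}$. All coefficients are bounded in $Q_T$. Comparison with the constant $s_0$ and with functions $\delta e^{-Ct}$ gives $0<c\le s_0$ and $n>0$. Hence $G(n)=nF_\eps'(n)$ and (\ref{syseps}) holds. Integrating its first equation shows that the mass is conserved.
\qed

\section{A priori estimates}\label{s3}

From now on $(\neps,\ceps,\ueps)$ is a solution from Lemma \ref{global}, $\weps:=\Psi(\ceps)$, and no constant depends on $\eps$.

\subsection{Dissipation in the chemotaxis subsystem}

Let $II$ denote the second fundamental form of $\pO$, which is nonnegative by convexity. For $w\in C^2(\bO)$ with $\partial_\nu w=0$ on $\pO$, we have the classical identity (\cite[Theorem 3.1.1.1]{grisvard}, applied to $\nabla w$)
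\begin{equation}\label{grisvard}
 \io|\Delta w|^2-\io|D^2w|^2=\int_{\pO}II(\nabla w,\nabla w)\ge0.
\end{equation}
The next lemma is the core of the argument. For $a=1/w$, an inequality of this type, with unspecified constants and a lower order term, is used in \cite{CG,BGP}. The vector field in the proof also underlies \cite[Lemma 3.3]{W12}. Adding a multiple of a divergence to obtain a pointwise sign is the method of \cite{JM}; here the multiple $\frac12$ produces a reflection.

\begin{lem}\label{key}
Let $w\in C^2(\bO)$ satisfy $\partial_\nu w=0$ on $\pO$, and let $a\in W^{1,\infty}(\Omega)$ satisfy $\nabla a\cdot\nabla w\le-a^2|\nabla w|^2$. Then
\[
 \io\big(\Delta w+a|\nabla w|^2\big)\Delta w\ \ge\ \frac14\io|\Delta w|^2+\frac14\io a^2|\nabla w|^4 .
\]
\end{lem}
\proof
Let $J:=\io a|\nabla w|^2\Delta w$. By the divergence theorem,
\[
 0=\io\nabla\cdot\big(a|\nabla w|^2\nabla w\big)\le J+2\io aD^2w:(\nabla w\otimes\nabla w)-\io a^2|\nabla w|^4 .
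\]
Subtracting half of the right-hand side from $J$, we get
\[
 J\ge\frac12\io a^2|\nabla w|^4+\frac12\io aD^2w:R,\qquad R:=|\nabla w|^2I-2\nabla w\otimes\nabla w .
\]
The matrix $R$ is $|\nabla w|^2$ times a reflection, so $|R|=\sqrt3|\nabla w|^2$. Therefore $\frac12|aD^2w:R|\le\frac34|D^2w|^2+\frac14a^2|\nabla w|^4$, and
\[
 J\ge\frac14\io a^2|\nabla w|^4-\frac34\io|D^2w|^2 .
\]
Add $\io|\Delta w|^2$ and use (\ref{grisvard}).
\qed

The left-hand side in Lemma \ref{key} is exactly what appears when the equation for $\weps$ is tested by $-\Delta\weps$. The transport term is handled as in \cite{CKL,JWZ,W16}.

\begin{lem}\label{chemo}
Let $\kappa:=\frac{8g(s_0)}{g'(s_0)^2}$ and $\mu:=\frac{g'(s_0)^2}{32g'(0)^3}$. Then for all $\eps\in(0,1)$ and $t>0$,
\[
 \frac d{dt}\Big\{\io\neps\ln\neps+\frac12\io|\nabla\weps|^2\Big\}+\io\frac{|\nabla\neps|^2}{\neps}+\frac14\io|\Delta\weps|^2+\mu\io\frac{|\nabla\ceps|^4}{\ceps^3}\le\kappa\io|\nabla\ueps|^2 .
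\]
\end{lem}
\proof
We omit the index $\eps$ on the unknowns. As $c>0$, we have $w\in C^{2,1}(\bO\times[0,\infty))$, $\partial_\nu w=0$ and $\nabla c=\sqrt{g(c)}\nabla w$. The chain rule gives
\begin{equation}\label{weq}
 w_t+u\cdot\nabla w=\Delta w+a|\nabla w|^2-F_\eps(n)b,\qquad a:=\frac{g'(c)}{2\sqrt{g(c)}},\quad b:=\sqrt{\chi(c)f(c)}.
\end{equation}
Here
\[
 \nabla a=\Big(\frac{g''(c)}2-a^2\Big)\nabla w,\qquad\nabla b=\frac{(\chi f)'(c)}{2\chi(c)}\nabla w,\qquad b\nabla w=\chi(c)\nabla c .
\]
Since $g''\le0$, Lemma \ref{key} applies, and since $(\chi f)'\ge0$, we have $\nabla b\cdot\nabla w\ge0$. Taking difference quotients in time shows that $\frac12\frac d{dt}\io|\nabla w|^2=-\io w_t\Delta w$. Multiplying (\ref{weq}) by $-\Delta w$ thus yields
\begin{equation}\label{e1}
 \frac12\frac d{dt}\io|\nabla w|^2+\frac14\io|\Delta w|^2+\frac14\io a^2|\nabla w|^4\le\io F_\eps(n)b\Delta w+\io(u\cdot\nabla w)\Delta w .
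\end{equation}
We integrate by parts in both terms on the right. For the first,
\[
 \io F_\eps(n)b\Delta w\le-\io F_\eps'(n)\chi(c)\nabla n\cdot\nabla c=-\frac d{dt}\io n\ln n-\io\frac{|\nabla n|^2}n,
\]
where the equality is the first equation of (\ref{syseps}) tested by $1+\ln n$. For the second, $\io u\cdot\nabla|\nabla w|^2=0$, and $a^2\ge2/\kappa$ by (\ref{g}) and (\ref{basic}). Hence
\[
 \io(u\cdot\nabla w)\Delta w=-\io\nabla u:(\nabla w\otimes\nabla w)\le\frac18\io a^2|\nabla w|^4+\kappa\io|\nabla u|^2 .
\]
Insert both estimates into (\ref{e1}), and note that $\frac18a^2|\nabla w|^4=\frac{g'(c)^2}{32g(c)^3}|\nabla c|^4\ge\mu\frac{|\nabla c|^4}{c^3}$ by (\ref{g}).
\qed

\subsection{Adding the kinetic energy}

Since $Y_\eps\ueps$ is solenoidal, testing the third equation of (\ref{syseps}) by $\ueps$ gives
\begin{equation}\label{kin}
 \frac12\frac d{dt}\io|\ueps|^2+\io|\nabla\ueps|^2=\io\neps\ueps\cdot\nabla\Phi .
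\end{equation}
Following \cite{W16}, we use this to absorb the right-hand side in Lemma \ref{chemo}.

\begin{lem}\label{energy}
With $\kappa$ as above, there is $K>0$ such that for all $\eps\in(0,1)$ and $t>0$,
\begin{equation}\label{eneps}
 \frac d{dt}\F[\neps,\ceps,\ueps]+\frac1K\io\Big\{\frac{|\nabla\neps|^2}{\neps}+\frac{|\nabla\ceps|^4}{\ceps^3}+|\nabla\ueps|^2+|\Delta\weps|^2\Big\}\le K .
\end{equation}
\end{lem}
\proof
By H\"older's inequality, conservation of mass and $W^{1,2}(\Omega)\hookrightarrow L^6(\Omega)$,
\[
 \|\neps\|_{L^{6/5}(\Omega)}^2\le\|n_0\|_{L^1(\Omega)}^{3/2}\|\sqrt{\neps}\|_{L^6(\Omega)}\le C_1\big(\|\nabla\sqrt{\neps}\|_{L^2(\Omega)}+1\big).
\]
So Young's inequality, applied twice, gives
\[
 2\kappa\io\neps\ueps\cdot\nabla\Phi\le C_2\|\neps\|_{L^{6/5}(\Omega)}\|\nabla\ueps\|_{L^2(\Omega)}\le\frac\kappa2\io|\nabla\ueps|^2+\frac12\io\frac{|\nabla\neps|^2}{\neps}+C_3 .
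\]
Add $2\kappa$ times (\ref{kin}) to the inequality of Lemma \ref{chemo}, and take $K:=\max\{4,\frac1\mu,\frac2\kappa,C_3\}$.
\qed

\subsection{Space-time bounds}

One integration in time now provides all the estimates needed for the limit.

\begin{lem}\label{bounds}
For each $T>0$, the following are bounded uniformly in $\eps\in(0,1)$:
\begin{itemize}
\item[\rm(i)] $\sqrt{\neps}$ and $\ueps$ in $L^\infty((0,T);L^2(\Omega))\cap L^2((0,T);W^{1,2}(\Omega))$, $\ceps^{1/4}$ and $\ceps$ in $L^4((0,T);W^{1,4}(\Omega))$, and $\Delta\weps$ in $L^2(Q_T)$;
\item[\rm(ii)] $\neps$ in $L^{5/4}((0,T);W^{1,5/4}(\Omega))$;
\item[\rm(iii)] in $L^{10/9}(Q_T)$, the expressions
\[
 \neps F_\eps'(\neps)\chi(\ceps)\nabla\ceps,\quad\neps\ueps,\quad\ceps\ueps,\quad F_\eps(\neps)f(\ceps),\quad\ueps\otimes Y_\eps\ueps,\quad\neps\ln\neps .
\]
\end{itemize}
\end{lem}
\proof
Integrate (\ref{eneps}) and use (\ref{data2}), (\ref{basic}) and $s\ln s\ge-1/e$. This gives (i). By the Gagliardo-Nirenberg inequality, the first space in (i) embeds into $L^{10/3}(Q_T)$. So $\ueps$ is bounded in $L^{10/3}(Q_T)$ and $\neps$ in $L^{5/3}(Q_T)$. Now (ii) follows from $\nabla\neps=2\sqrt{\neps}\nabla\sqrt{\neps}$ and $\frac3{10}+\frac12=\frac45$. For (iii), use H\"older's inequality with (\ref{basic}), (\ref{Y}), $0\le F_\eps'\le1$ and $F_\eps(s)\le s$. Each of $\frac35+\frac14$, $\frac35+\frac3{10}$ and $\frac3{10}+\frac12$ is at most $\frac9{10}$, and $|s\ln s|\le C(1+s^{3/2})$.
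\qed

\section{The limit $\eps\searrow0$. Proof of Theorem \ref{main}}\label{s4}

We use the Aubin-Lions lemma in the form of \cite[Corollary 4]{simon}. Let $B_0\hookrightarrow B\hookrightarrow B_1$ be Banach spaces, the first embedding being compact, and let $r>1$. A family bounded in $L^p((0,T);B_0)$, with time derivatives bounded in $L^r((0,T);B_1)$, is relatively compact in $L^p((0,T);B)$ if $1\le p<\infty$, and in $C^0([0,T];B)$ if $p=\infty$.

\begin{lem}\label{limit}
There are a sequence $\eps=\eps_j\searrow0$ and functions $n\ge0$, $c\ge0$ and $u$ satisfying (\ref{reg}) such that, with $w:=\Psi(c)$ and for all $T>0$,
\begin{align}
 &(\neps,\ceps,\ueps,Y_\eps\ueps,\nabla\ceps)\to(n,c,u,u,\nabla c)&&\mbox{a.e.~in }\Omega\times(0,\infty),\label{c1}\\
 &(\neps,\ceps)\to(n,c)\mbox{ in }L^{5/4}(Q_T),\quad(\ueps,\nabla\weps)\to(u,\nabla w)&&\mbox{in }L^2(Q_T),\label{c2}\\
 &\ueps(\cdot,t)\wto u(\cdot,t)&&\mbox{in }L^2(\Omega)\mbox{ for every }t\ge0.\label{c3}
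\end{align}
The gradients of $\neps$, $\sqrt{\neps}$, $\ceps$, $\ceps^{1/4}$ and $\ueps$ converge weakly to those of $n$, $\sqrt n$, $c$, $c^{1/4}$ and $u$, in $L^p(Q_T)$ with $p=\frac54,2,4,4,2$, respectively. Moreover, $|\nabla w|^2=\frac{\chi(c)}{f(c)}|\nabla c|^2$ a.e.
\end{lem}
\proof
Let $V:=W^{1,10}_0(\Omega;\R^3)\cap L^2_\sigma(\Omega)$. In the divergence form of (\ref{syseps}), all fluxes and sources are bounded in $L^{10/9}(Q_T)$ by Lemma \ref{bounds}. Hence $n_{\eps t}$ and $c_{\eps t}$ are bounded in $L^{10/9}((0,T);(W^{1,10}(\Omega))^\star)$, and $u_{\eps t}$ is bounded in $L^{10/9}((0,T);V^\star)$. By the Aubin-Lions lemma, $\neps$ and $\ceps$ are relatively compact in $L^{5/4}(Q_T)$, and $\ueps$ is relatively compact both in $L^2(Q_T)$ and in $C^0([0,T];V^\star)$.

Choose a diagonal sequence which converges in these spaces for all $T$, and a.e. The bounds in Lemma \ref{bounds} and (\ref{basic}) then give (\ref{reg}), (\ref{c3}) and the weak convergence of the gradients. By (\ref{Y}), also $Y_\eps\ueps\to u$ in $L^2(Q_T)$.

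Next, $\weps\to w$ in $L^2(Q_T)$ by dominated convergence. As $\Delta\weps$ is bounded in $L^2(Q_T)$,
\[
 \int_0^T\io|\nabla(w_{\eps_j}-w_{\eps_k})|^2=-\int_0^T\io(w_{\eps_j}-w_{\eps_k})\,\Delta(w_{\eps_j}-w_{\eps_k})\to0\qquad\mbox{as }j,k\to\infty .
\]
So $\nabla\weps\to\nabla w$ in $L^2(Q_T)$. After a further extraction, $\nabla\weps$ and $Y_\eps\ueps$ converge a.e. Then $\nabla\ceps=\sqrt{g(\ceps)}\nabla\weps\to\sqrt{g(c)}\nabla w$ a.e., and this limit must be the weak limit $\nabla c$. This proves (\ref{c1}). It also proves the last assertion, since $\nabla w=0$ a.e.~on $\{w=0\}=\{c=0\}$.
\qed

It remains to read off the theorem.

\noindent{\sc Proof} of Theorem \ref{main}.\quad
Take $(n,c,u)$ and $\eps=\eps_j$ from Lemma \ref{limit}. By (\ref{c1}), $F_\eps'(\neps)\to1$ and $F_\eps(\neps)\to n$ a.e. Thus the six expressions in Lemma \ref{bounds} (iii) converge a.e.~to
\[
 n\chi(c)\nabla c,\quad nu,\quad cu,\quad nf(c),\quad u\otimes u,\quad n\ln n .
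\]
Being bounded in $L^{10/9}(Q_T)$, they converge in $L^1(Q_T)$ by Vitali's theorem. Now test (\ref{syseps}) by $\phi$ and $\psi$ as in Definition \ref{weak}. The nonlinear terms converge by what was just shown, the linear ones by Lemma \ref{limit}, and the initial terms by (\ref{data1}). We obtain (\ref{w1})--(\ref{w3}), so $(n,c,u)$ is a global weak solution.

The convergence of $\neps\ln\neps$ and (\ref{c2}) show that $\F[\neps,\ceps,\ueps]\to\F[n,c,u]$ in $L^1((0,T))$ for each $T$. Multiply (\ref{eneps}) by a nonnegative $\phi\in C_0^\infty([0,\infty))$, integrate by parts in time, drop $|\Delta\weps|^2$, and use (\ref{data2}). This gives (\ref{en2w}) with $(\neps,\ceps,\ueps)$ on the left-hand side. The dissipation term equals
\[
 \frac1K\int_0^\infty\phi\io\Big\{4|\nabla\sqrt{\neps}|^2+256|\nabla\ceps^{1/4}|^4+|\nabla\ueps|^2\Big\},
\]
and is lower semicontinuous under the weak convergences of Lemma \ref{limit}. Hence (\ref{en2w}) holds, and so does (\ref{en2}).

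Finally, by (\ref{c2}) we may pass to a subsequence and find a null set $N\subset(0,\infty)$ such that $\ueps(\cdot,t_0)\to u(\cdot,t_0)$ in $L^2(\Omega)$ for all $t_0\in[0,\infty)\setminus N$. For $t_0=0$ this follows from (\ref{data1}) and (\ref{c3}). Integrate (\ref{kin}) from such a $t_0$ to any $t>t_0$. The right-hand side of the resulting identity, written as in (\ref{en1}), converges because $\neps\ueps\to nu$ in $L^1(Q_t)$. Its left-hand side is lower semicontinuous by (\ref{c3}) and the weak convergence of $\nabla\ueps$. This proves (\ref{en1}).
\qed

{\bf Remark.}\quad
Convexity entered only through the sign in (\ref{grisvard}), and it can be removed by the trace argument of \cite{JWZ}. In any smoothly bounded domain, $\int_{\pO}|\nabla w|^2\le\delta\io|D^2w|^2+C_\delta\io w^2$ for all $\delta>0$. So (\ref{grisvard}) still gives $\frac34\io|D^2w|^2\le\frac78\io|\Delta w|^2+C\io w^2$, and Lemma \ref{key} holds with $\frac18\io|\Delta w|^2-C\io w^2$ in place of $\frac14\io|\Delta w|^2$. Since $0\le\weps\le\Psi(s_0)$, this only changes $K$.

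\end{document}
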